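\documentclass[english,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\G}{\mathbf{\Gamma}}

\begin{document}

\title{The Free Energy of a Glass without Bias: A Harmonic Form of the Jarzynski Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A liquid is quenched into a history dependent glassy state, and copies of the sample are melted by reversing the quench. Known variations of the Jarzynski Equality give the free energy of the glass through an exponential average over these melts, and their sampling bias can be arbitrarily large. We derive an equality that contains no exponential average: the mean dissipation of the quench equals the mean harmonic number of a count of rejected melts. It gives the free energy of a sample without bias, and with a variance below a universal constant, however irreversible the quench. For $M$ samples we obtain an estimate of their mean free energy whose error has the same known distribution for every system, with a root mean square value arbitrarily close to $k_BT/M$. We prove that no method based on work values can guarantee a smaller error. For a single sample, no such method with a bounded error can use substantially fewer melts.
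\end{abstract}

\maketitle

\section{Introduction}

Many materials owe their properties to the way they were made. A glass, a gel, a metastable polymorph or a misfolded protein may stay unchanged for as long as we care to watch it, although it is not in thermodynamic equilibrium. It is confined to one domain of its phase space, and the chance of finding it in a given domain is set by its preparation. Such \emph{quasiequilibrium} states have a well defined Helmholtz free energy \cite{WE,WSE}. Thermodynamic integration cannot supply it, because the path that leads to them is not reversible.

The Jarzynski Equality \cite{Jar} does not need a reversible path, but it gives the free energy of the underlying equilibrium state, and it has been applied to glasses for that purpose \cite{VF}. Williams, Searles and Evans \cite{WSE} showed how to obtain the free energy of the glass itself. In the most practical of their relations, each quenched sample is copied and the copies are driven back to the fluid. We call these return runs \emph{melts}. The logarithm of the exponential average of the melt work is then averaged over the samples. Sivak and Crooks \cite{SC} gave a near-equilibrium approximation to the free energy of a general nonequilibrium state, and Fass \emph{et al.} \cite{Fass} tested such approximations against a nested average of the same kind.

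The nested average is exact only for infinitely many melts per sample. Otherwise it is biased \cite{Gore}, and preparing more samples does not reduce the bias. The number of melts required grows exponentially with the dissipation \cite{Jar06,CD} and has been characterised sharply by Block and Shetty \cite{BS}, but it depends on a tail of the work distribution that is not known beforehand. Data from both directions can be combined by Bennett's method \cite{Bennett}, and finite-sample bounds for two-sided estimates have been obtained recently \cite{Mic}. The same data give upper and lower bounds on the free energy \cite{Grosse,Brek}, which may be far apart. Randomised series can remove the bias of a logarithm under suitable conditions \cite{Luo,Chopin}. We shall see, however, that every method that prescribes the number of runs, and every method that uses only the melts, has an unbounded worst-case error.

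Here we let the work done in the quench decide when the melting should stop. This leads to an unbiased measurement, Eq.~(\ref{harm}), with a universal bound on its variance, Eq.~(\ref{var}). An extension to several samples has an error distribution that is known exactly, Eq.~(\ref{pivot}). We then find the best accuracy that any work-based method can guarantee, Eq.~(\ref{minimax}), and show that the number of melts is close to the least possible, Eq.~(\ref{compare}).

Several ingredients are borrowed. Estimating the logarithm of a probability by the harmonic number of a waiting time is known as inverse binomial sampling \cite{DeGroot,MS,IBS}. Huber \cite{Huber} used exponential clocks to estimate a probability with a known error distribution. Our random threshold is the variable whose density is the ``width function'' of channel simulation \cite{Flamich}, and thresholds have been combined with size-biased samples in sum estimation \cite{BT}. The step that we believe to be new is to truncate the unbounded exponential weights at a threshold drawn from the quench. The fraction of the exponential average that survives is then \emph{uniformly distributed}, whatever the system, so the loss can be corrected exactly.

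\section{Theory}

\subsection{Jarzynski Equality for a single sample}

A system at temperature $T=1/k_B\beta$ is quenched by changing its Hamiltonian from $H^{(1)}$ to $H^{(2)}$, both even in the momenta. Any period of ageing is counted as part of the quench. The two canonical distributions are $f_{eq}^{(1)}$ and $f_{eq}^{(2)}$, their free energies are $A^{(1)}$ and $A^{(2)}$, and $\Delta A_{eq}=A^{(2)}-A^{(1)}$. We assume the following.
\begin{enumerate}
\item The quench starts from $f_{eq}^{(1)}$, and its work has a finite mean.
\item The melting protocol is the time reverse of the whole quench.
\item The dynamics obeys the path relation of Crooks \cite{Crooks}: for every nonnegative function $\Phi$ of the path $\omega$,
\begin{equation}
\av{\Phi(\omega)}_{\rm quench}=e^{-\beta\Delta A_{eq}}\av{\Phi(\omega^*)\,e^{-\beta W(\omega)}}_{\rm reverse}.\label{crooks}
\end{equation}
Here $\omega^*$ is the time reverse of $\omega$, the work satisfies $W(\omega^*)=-W(\omega)$, and the average on the right is over the melting protocol started from $f_{eq}^{(2)}$.
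\end{enumerate}
Equation~(\ref{crooks}) holds for microscopically reversible Markov dynamics, and for the reversible thermostatted dynamics of Ref.~\onlinecite{WSE} under ergodic consistency. It is only a mathematical device here, since the state $f_{eq}^{(2)}$ need never be prepared.

We describe a sample by a label $\alpha(\G)$, a function of the phase point $\G$ at the end of the quench. Let $w$ be the distribution of the label after the quench, and $w_{eq}$ its distribution under $f_{eq}^{(2)}$. To melt a sample we draw a phase point from $f_{eq}^{(2)}$ conditioned on the label, reverse the momenta, and run the melting protocol. Given the label, the melts are independent of each other and of the quench. Four choices of label are useful.
\begin{itemize}
\item The ergodic domain. This is the setting of Ref.~\onlinecite{WSE}.
\item The configuration. Each melt then starts from the stored positions, with fresh momenta and thermostat variables. No domains have to be identified.
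\item The whole phase point, when the dynamics is stochastic.
\item A constant. This gives the ordinary problem of two equilibrium states.
\end{itemize}

Let $W_0$ be the work of the quench and $W_1,W_2,\ldots$ the works of the melts. We define the weights
\begin{equation}
y_0=e^{\beta W_0},\qquad y_i=e^{-\beta W_i}\quad(i\ge1).
\end{equation}
We write $y$ for the weight of a generic melt, $\av{\cdots}_\alpha$ for an average at fixed label, and $z_\alpha=\av{y}_\alpha$. Drawing a label from $w_{eq}$ and then melting reproduces the reverse ensemble in Eq.~(\ref{crooks}). For any nonnegative function $\chi$ we therefore have
\begin{equation}
\av{\chi(\alpha,y_0)}=e^{-\beta\Delta A_{eq}}\int w_{eq}(d\alpha)\av{y\,\chi(\alpha,y)}_\alpha .
\end{equation}
Taking $\chi$ to depend on $\alpha$ alone gives
\begin{equation}
r(\alpha)\equiv\frac{dw}{dw_{eq}}=e^{-\beta\Delta A_{eq}}z_\alpha .\label{ratio}
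\end{equation}
In particular $0<z_\alpha<\infty$ with probability one. Dividing out this marginal distribution leaves
\begin{equation}
\av{\chi(y_0)}_\alpha=\av{y\,\chi(y)}_\alpha/z_\alpha .\label{bias}
\end{equation}
This is a conditional form of the Crooks relation; compare Refs.~\onlinecite{Mar,Junier}. It says that the quench weight is a size-biased melt weight, and it is the only property of the dynamics that our estimates use.

The glass is described by the distribution $f_{qe}(\G)=r(\alpha(\G))f_{eq}^{(2)}(\G)$. With domain labels this is the quasiequilibrium distribution of Ref.~\onlinecite{WE}. With configuration labels it is the actual distribution of positions combined with equilibrium momenta, and with phase point labels it is the actual distribution. The last two cases assume nothing about equilibration within domains. The Helmholtz free energy is
\[
A_{qe}=\int d\G\,f_{qe}\left[H^{(2)}+k_BT\ln f_{qe}\right]=A^{(2)}+k_BT\av{\ln r}.
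\]
By Eq.~(\ref{ratio}),
\begin{equation}
\Delta A\equiv A_{qe}-A^{(1)}=\av{\Delta F_\alpha},\qquad \Delta F_\alpha\equiv k_BT\ln z_\alpha .\label{nested}
\end{equation}
This is the nested average of Williams, Searles and Evans. We call $\Delta F_\alpha$ the free energy of the sample. For a domain that has local free energy $A_\alpha$ and is reached with probability $w_\alpha$, it equals $A_\alpha+k_BT\ln w_\alpha-A^{(1)}$.

The dissipation of the quench is
\begin{equation}
\Sigma\equiv\beta(W_0-\Delta F_\alpha)=\ln(y_0/z_\alpha).
\end{equation}
Since $\av{e^{-\Sigma}}=1$ and $\av{1/r}\le1$, the negative parts of $\Sigma$ and $\ln z_\alpha$ are integrable. Their sum is $\beta W_0$, so both have finite means by condition 1.

\subsection{Quasiequilibrium free energies from a count of melts}

Consider the following procedure for one sample.
\begin{itemize}
\item Draw $V$ uniformly from $(0,1)$ and set the threshold $m=Vy_0$.
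\item Melt copies of the sample one after another, accepting melt $i$ with probability $\min(1,y_i/m)$.
\item Stop at the first acceptance, and let $N$ be the number of melts performed.
\end{itemize}
Equivalently, we stop when the round-trip work satisfies $\beta(W_0+W_i)\le E_0+E_i$, where $E_0=-\ln V$ and the $E_i$ are independent exponential variables of unit mean.

Fix the label and write $z=z_\alpha$. If the weights are truncated at a level $x$, the fraction of the exponential average that survives is
\begin{equation}
g(x)=\av{\min(y,x)}_\alpha/z .
\end{equation}
This function is continuous and nondecreasing. It is also the cumulative distribution function of the threshold, because Eq.~(\ref{bias}) gives
\begin{equation}
\Pr(m\le x\,|\,\alpha)=\av{\min(1,x/y_0)}_\alpha=\frac{\av{y\min(1,x/y)}_\alpha}{z}=g(x).\label{cdf}
\end{equation}
It follows that $U\equiv g(m)$ \emph{is uniform on $(0,1)$}, for every work distribution, discrete or continuous.

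Given the threshold, each melt is accepted with probability
\begin{equation}
q=\av{\min(1,y/m)}_\alpha=\frac{z\,g(m)}{m}=\frac{U}{V}\,e^{-\Sigma},\label{q}
\end{equation}
where $m$ is held fixed in the average. Since $q>0$, the procedure stops with probability one, and $\Pr(N>n\,|\,q)=(1-q)^n$. Let $h_n=1+\frac12+\cdots+\frac1n$ be the harmonic number, with $h_0=0$. Then
\begin{equation}
\av{h_{N-1}\,|\,q}=\sum_{n\ge1}\frac{(1-q)^n}{n}=-\ln q=\Sigma+\ln V-\ln U.\label{ibs}
\end{equation}
Both $\ln U$ and $\ln V$ have mean $-1$, so they cancel on averaging and $\av{h_{N-1}}_\alpha=\av{\Sigma}_\alpha$. We have obtained
\begin{equation}
\boxed{\;\Delta F_\alpha=\av{W_0-k_BT\,h_{N-1}}_\alpha,\qquad \Delta A=\av{W_0-k_BT\,h_{N-1}}.\;}\label{harm}
\end{equation}
We refer to this as the \emph{harmonic equality}. Both right-hand sides are plain averages. One quench and its $N$ melts thus give an unbiased measurement, $\Delta\hat F=W_0-k_BT\,h_{N-1}$.

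To find its variance we use $h_n^2-h_{n-1}^2=2h_{n-1}/n+1/n^2$ and the series $\sum_{n\ge1}2h_{n-1}x^n/n=\ln^2(1-x)$. These give $\av{h_{N-1}^2\,|\,q}=\ln^2q+\sum_n(1-q)^n/n^2$, and so
\begin{equation}
{\rm Var}(h_{N-1}\,|\,q)=\sum_{n\ge1}\frac{(1-q)^n}{n^2}\le\min\left(\frac{\pi^2}{6},\,-\ln q\right).\label{varh}
\end{equation}
By Eq.~(\ref{ibs}) the error is
\begin{equation}
\beta(\Delta\hat F-\Delta F_\alpha)=(\ln U-\ln V)-(h_{N-1}+\ln q).
\end{equation}
The second bracket has zero mean given $y_0$ and $V$, so the two brackets are uncorrelated. By Eq.~(\ref{varh}), the mean square of the second is at most $\min(\pi^2/6,\av\Sigma_\alpha)$.

The variables $\ln U$ and $\ln V$ have unit variance, so the mean square of the first bracket is $2-2C$, where $C=\av{(1+\ln V)\ln U}_\alpha$ is their covariance. At fixed $y_0$, $U$ is a nondecreasing function of $V$, and hence $C\ge0$. For a second bound we substitute $\ln U=\ln V+\Sigma+\ln q$ and recall that $V$ is independent of $\Sigma$:
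\begin{equation}
C=1+\av{\ln q}_\alpha+\av{\ln V\ln q}_\alpha\ge1-\av\Sigma_\alpha .
\end{equation}
The last step uses $\ln V\le0$ and $\ln q\le0$. Adding the two contributions,
\begin{equation}
\boxed{\;\av{(\Delta\hat F-\Delta F_\alpha)^2}_\alpha\le(k_BT)^2\min\left(3\av\Sigma_\alpha,\;2+\frac{\pi^2}{6}\right).\;}\label{var}
\end{equation}
The root mean square error vanishes in the reversible limit and never exceeds $1.91\,k_BT$. This holds for any system size, any quench rate and any shape of the work distribution.

The same construction removes the bias from a nested average that uses $n$ melts. Group the melts into blocks of $n$, and use the block mean $\bar y$ in place of $y$. In place of $y_0$ use $\bar y_0=(y_0+y_1+\cdots+y_{n-1})/n$, formed with $n-1$ separate melts. Equation~(\ref{bias}) and symmetry give the standard identity \cite{AGK}
\[
\av{\chi(\bar y_0)}_\alpha=\av{y_1\chi(\bar y)}_\alpha/z=\av{\bar y\,\chi(\bar y)}_\alpha/z,
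\]
so the whole derivation applies to blocks. The estimate $k_BT(\ln\bar y_0-h_{N-1})$, with $N$ now counting blocks, is unbiased for every $n$. If the melt weights have a finite relative variance $\kappa^2$, then $\av{\bar y_0}_\alpha/z=1+\kappa^2/n$, and Jensen's inequality gives $\av{\ln(\bar y_0/z)}_\alpha\le\kappa^2/n$. Equation~(\ref{var}) then bounds the variance by $3(k_BT)^2\kappa^2/n$, and $\Pr(N>1)\le\av{h_{N-1}}_\alpha\le\kappa^2/n$. Where the usual exponential average works well, removing its bias therefore costs only a constant factor. Where it fails, the universal bound still holds.

\subsection{Quasiequilibrium free energies from several quenches}

Averaging $\Delta\hat F$ over $M$ independent quenches reduces the error as $M^{-1/2}$. A common threshold does better, even if every sample lies in a different domain. We condition on the labels $\alpha_1,\ldots,\alpha_M$ and seek the mean free energy of the samples,
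\begin{equation}
\overline{\Delta F}=\frac1M\sum_{j=1}^M\Delta F_{\alpha_j}.
\end{equation}
A subscript $j$ will denote a quantity belonging to sample $j$. With independent uniform variables $V_j$, set
\begin{equation}
m=\max_j V_j\,y_{0,j}.
\end{equation}
Melt each sample, using this threshold, until $k$ melts have been accepted. Let $N_j$ be the number of melts that this takes.

By Eq.~(\ref{cdf}) the cumulative distribution function of $m$ is $\prod_jg_j$. Hence $U\equiv\prod_jg_j(m)$ is again uniform. The acceptance probabilities are $q_j=z_jg_j(m)/m$.

Following Huber \cite{Huber}, we attach an independent exponential time of unit mean to every melt, and let $\theta_j$ be the sum of the $N_j$ times of sample $j$. Given $m$, the acceptances form a Poisson process of rate $q_j$. The variables $G_j=q_j\theta_j$ are therefore independent gamma variables of shape $k$ and unit scale. Their joint distribution does not depend on $m$, so they are independent of $U$. They satisfy $\av{\ln G_j}=\psi(k)$ and ${\rm Var}(\ln G_j)=\psi'(k)\le2/k$, where $\psi$ is the digamma function.

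Now define
\begin{equation}
\beta\Delta\tilde F_M=\ln m+\frac1M+\psi(k)-\frac1M\sum_j\ln\theta_j .
\end{equation}
For each sample, $\ln m-\ln\theta_j=\ln z_j+\ln g_j(m)-\ln G_j$. On averaging over $j$, the unknown functions $g_j$ enter only through $U$, and we find
\begin{equation}
\boxed{\;\beta(\Delta\tilde F_M-\overline{\Delta F})=\xi\equiv\frac1M\Big[1+\ln U-\sum_j\big(\ln G_j-\psi(k)\big)\Big].\;}\label{pivot}
\end{equation}
The distribution of $\xi$ depends only on $M$ and $k$. Its quantiles give confidence intervals that have exactly their nominal coverage, with a width that can be chosen before any run is made. Its mean is zero, and
\begin{equation}
\av{\xi^2}=\frac1{M^2}+\frac{\psi'(k)}{M},\qquad
\av{e^{uM\xi}}=\frac{e^u}{1+u}\left[\frac{\Gamma(k-u)\,e^{u\psi(k)}}{\Gamma(k)}\right]^M\quad(-1<u<k).\label{moments}
\end{equation}

For a point estimate the clocks can be averaged out. Since $\av{\ln\theta_j\,|\,N_j}=\psi(N_j)$ and $\psi(N_j)-\psi(k)=h_{N_j-1}-h_{k-1}$, this gives
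\begin{equation}
\beta\Delta\hat F_M=\ln m+\frac1M-\frac1M\sum_j\left(h_{N_j-1}-h_{k-1}\right).\label{multi}
\end{equation}
This estimate is unbiased. By Jensen's inequality, its variance and its exponential moments are bounded by those in Eq.~(\ref{moments}). Averaging over the labels as well, $\Delta\hat F_M$ is unbiased for the free energy $\Delta A$ of the whole ensemble, and
\begin{equation}
\av{(\Delta\hat F_M-\Delta A)^2}\le\frac{{\rm Var}(\Delta F_\alpha)}{M}+(k_BT)^2\left[\frac1{M^2}+\frac{\psi'(k)}{M}\right].\label{total}
\end{equation}
The first term is the physical variation from sample to sample, which would remain if each $\Delta F_{\alpha_j}$ were known exactly. It vanishes in the problem of two equilibrium states.

\subsection{Limits that apply to every method}

By a \emph{method} we mean any rule that is given $M$ quench works, requests melts one at a time, and then reports an estimate $k_BT\,Y$ of $\overline{\Delta F}$. It sees only work values. It may use random numbers, it may adapt to what it has seen, and it need not be unbiased. It must stop with probability one for every system. Let $s\,k_BT$ be the supremum of its root mean square error over all systems that satisfy conditions 1--3.

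For lower bounds it is enough to consider systems with a single label. Every distribution $Q$ of positive melt weights that has a finite mean, and gives a finite mean quench work, occurs for such a system. Take a coordinate $x\in(0,1)$, let $y(x)$ be the quantile function of $Q$, and switch suddenly from the potential $-k_BT\ln y(x)$ to zero.

\subsubsection{The smallest error that can be guaranteed}

We construct a sequence of systems in which a method cannot discover any weight larger than those revealed by the quenches. The problem then reduces to the classical one of estimating the end point of a distribution from the sample maximum.

Fix a method, a spacing $b>0$ and a tolerance $0<\eta<1$. Put $c_0=1$ and $c_i=e^{ib}-e^{(i-1)b}$ for $i\ge1$. For levels $1=\ell_0<\ell_1<\cdots$, to be chosen below, system $j$ has the melt distribution
\begin{equation}
Q_j(\ell_i)=\frac{c_i/\ell_i}{1+\eta_j}\quad(0\le i\le j),\qquad \eta_j=\sum_{i=1}^j\frac{c_i}{\ell_i}.
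\end{equation}
Its mean is $z_j=e^{jb}/(1+\eta_j)$. By Eq.~(\ref{bias}), a quench gives the weight $\ell_i$ with probability $c_ie^{-jb}$. Let $B_i$ be the event that the largest of the $M$ quench weights is $\ell_i$. With $\rho=e^{-Mb}$,
\begin{equation}
{\Pr}_j(B_i)=(1-\rho)\rho^{\,j-i}\qquad(1\le i\le j).\label{geom}
\end{equation}
Given $B_i$, the distribution of the quench weights is the same in all systems with $j\ge i$.

The levels are chosen in turn, together with integers $1=n_0\le n_1\le\cdots$. Given $n_{i-1}$, take $\ell_i>\ell_{i-1}$ so large that $c_i/\ell_i\le2^{-i}\eta/n_{i-1}$. This fixes system $i$. Then take $n_i$ so large that, in system $i$ and given $B_i$, the total number of melts $N'$ used by the method is at most $n_i$ with probability at least $1-\eta$.

These choices give $\eta_j-\eta_i\le\eta/n_i$ for all $j\ge i\ge0$. It follows that $|\ln z_j-jb|\le\eta$, and that $Q_j\ge e^{-\eta/n_i}Q_i$ at every level. Any record of at most $n_i$ melts is therefore at least $e^{-\eta}$ times as probable in system $j$ as in system $i$. Hence, for $j\ge i\ge1$,
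\begin{equation}
\av{(Y-jb)^2\,|\,B_i}_j\ge e^{-\eta}\av{(Y-jb)^2\,\mathbf 1(N'\le n_i)\,|\,B_i}_i .\label{transfer}
\end{equation}

The triangle inequality gives $(s+\eta)^2\ge\av{(Y-jb)^2}_j$. We sum this over $j=1,\ldots,J$ and split each term according to the events $B_i$. We keep only the terms with $j=i+\nu$, where $1\le i\le J-L$ and $0\le\nu\le L$. Equations~(\ref{geom}) and (\ref{transfer}) then give
\begin{equation}
J(s+\eta)^2\ge(J-L)\,e^{-\eta}(1-\eta)\,v_L,\qquad v_L=\min_x\sum_{\nu=0}^L(1-\rho)\rho^\nu(x-\nu b)^2 .
\end{equation}
Let $J\to\infty$, then $L\to\infty$, and then $\eta\to0$. The limit of $v_L$ is $b^2$ times the variance of a geometric variable, so
\[
s^2\ge\frac{b^2\rho}{(1-\rho)^2}=\frac{b^2}{4\sinh^2(Mb/2)} .
\]
Letting $b\to0$ gives $s\ge1/M$. On the other hand, the estimate in Eq.~(\ref{multi}) has $s^2\le1/M^2+\psi'(k)/M$, and $\psi'(k)\to0$ as $k\to\infty$. Therefore
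\begin{equation}
\boxed{\;\inf_{\rm methods}\;\sup_{\rm systems}\;\av{(k_BT\,Y-\overline{\Delta F})^2}^{1/2}=\frac{k_BT}{M}.\;}\label{minimax}
\end{equation}
Both the rate and the constant are exact, and they are approached by unbiased estimates.

\subsubsection{The number of melts}

Take $M=1$, fix the label, and consider the procedure of Section II\,B. Since $\ln N\le h_{N-1}$, the harmonic equality gives $\av{\ln N}_\alpha\le\av\Sigma_\alpha$. Given $y_0$ and $V$, the mean of $N$ is $1/q\le e^\Sigma/U$ by Eq.~(\ref{q}). Markov's inequality then gives, for $t>0$,
\begin{equation}
\Pr(N>e^{\Sigma+t})\le\av{\min(1,e^{-t}/U)}=(1+t)e^{-t}.\label{upper}
\end{equation}
The procedure thus spends about $e^\Sigma$ melts without being told the value of $\Sigma$.

We now show that every method with finite $s$ must spend about as many, and that it must do so on \emph{every} system. Related bounds for a prescribed number of runs are given in Refs.~\onlinecite{CD,BS}. The device of adding a rare component that the data are unlikely to reveal was used in Ref.~\onlinecite{McA}.

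Let the method use $N'$ melts, where a run with no melts is charged for one. Take any system, with melt distribution $Q$, mean $z$ and quench distribution $P$. Fix a real $\sigma$ and $t>0$, and put
\[
B=\{y\ge ze^\sigma\},\qquad c=2e^t,\qquad n=e^\sigma/c .
\]
Let $K$ be the event that $y_0\in B$ and $N'\le n$. We may suppose that $P(B)>0$ and $n\ge1$, since otherwise $K$ has probability zero.

Equation~(\ref{bias}) gives $P(B)\ge e^\sigma Q(B)$, so that $\delta\equiv c\,Q(B)/P(B)\le1/n\le1$. Define a second system by
\begin{equation}
Q'(dy)=\frac{1+c\,\mathbf 1_B(y)/P(B)}{1+\delta}\,Q(dy).
\end{equation}
Its mean is $z'=z(1+c)/(1+\delta)\ge ze^t$. Its quench distribution is
\[
P'(dy)=\frac{1+c\,\mathbf 1_B(y)/P(B)}{1+c}\,P(dy),
\]
which is at least $\frac23P(dy)$ on $B$. A record of at most $n$ melts is at least $(1+\delta)^{-n}\ge1/e$ times as probable under $Q'$ as under $Q$. Every outcome in $K$ is therefore at least $2/(3e)$ times as probable in the second system as in the first.

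We have $t\le|Y-\ln z|+|Y-\ln z'|$. Multiply this by the indicator of $K$ and take root mean squares in the first system. The result is $t\sqrt{\Pr(K)}\le s+s\sqrt{3e/2}$, and hence
\begin{equation}
\Pr\left(\Sigma\ge\sigma,\;N'\le\tfrac12e^{\sigma-t}\right)\le\frac{10s^2}{t^2}.\label{lower}
\end{equation}
Equation~(\ref{upper}) gives $\Pr(N>e^{\sigma+t})\le\Pr(\Sigma\ge\sigma)+(1+t)e^{-t}$. Combining this with Eq.~(\ref{lower}) and writing $x=e^{\sigma+t}$, we obtain
\begin{equation}
\boxed{\;\Pr(N>x)\le\Pr\left(N'>\tfrac12e^{-2t}x\right)+(1+t)e^{-t}+\frac{10s^2}{t^2}\;}\label{compare}
\end{equation}
for every system and all $x,t>0$. Apart from a probability that can be made as small as we wish, the distribution of our cost is within a constant factor of that of any competing method. The factor depends on $s$ and on that probability, but not on the system. We have not tried to optimise it.

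\section{Model}

A model that can be solved by hand provides a check on the harmonic equality and shows how the existing estimates fail. A Brownian particle moves freely in a box. The quench inserts thin reflecting walls that divide the box into cells, which are the ergodic domains. At the same instant it raises the potential by $\epsilon>0$ everywhere except in a pit, which occupies a fraction $\phi$ of the cell. The particle then equilibrates within its cell. Both $\epsilon$ and $\phi$ may differ from cell to cell, and we consider one cell at a time.

Write $\ell=e^{\beta\epsilon}$. The quench has $y_0=\ell$ with probability $1-\phi$, and $y_0=1$ otherwise. A melt has $y=\ell$ if the particle starts outside the pit, which happens with probability $p$, and $y=1$ otherwise. The Boltzmann distribution within the cell gives
\begin{equation}
z=1-p+p\ell=\frac{1}{\phi+(1-\phi)/\ell},\qquad \frac{p\ell}{z}=1-\phi .\label{model}
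\end{equation}
All the results below are analytic.

\section{Results and Discussion}

\subsection{Existing estimates}

Consider two cells with the same large $\ell$, one with $\phi=\ell^{-1/3}$ and the other with $\phi=\ell^{-2/3}$. By Eq.~(\ref{model}), their free energies are $\epsilon/3$ and $2\epsilon/3$, up to terms that vanish as $\ell\to\infty$. In both cells $\phi\to0$ and $p\to0$. For any prescribed number of runs, with probability tending to one, every quench then has work $\epsilon$ and every melt has work zero.

The nested average of Ref.~\onlinecite{WSE} then returns zero for both cells, with no scatter to warn of the error. No other analysis of these data can tell the cells apart. Every estimate from a prescribed number of runs, including Bennett's, is therefore wrong by at least about $\epsilon/6$ in one of the cells, with probability at least about one half. As $\epsilon$ is arbitrary, its worst-case error is infinite.

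Adaptive stopping does not help if the quench work is ignored, as it is in the series methods of Refs.~\onlinecite{Luo,Chopin}. In a cell with $\phi=1$ every melt has work zero. There such a method stops within some number $n$ of melts, with an output in some bounded interval, with probability at least one half. For $\phi=\ell^{-1/3}$ and $\ell\to\infty$, the first $n$ melts also have work zero with probability tending to one. The method behaves in the same way, while the true free energy diverges. A uniform error bound thus requires both the quench work and a stopping rule that depends on the data.

\subsection{Harmonic equality}

In the model $q=1$ when $m\le1$. For $1<m<\ell$, the threshold has probability density $p/z$ and $q=(1-p+pm)/m$. Hence
\begin{align}
\av{h_{N-1}}_\alpha&=\frac pz\int_1^\ell dm\,\left[\ln m-\ln(1-p+pm)\right]\nonumber\\
&=\frac pz(\ell\ln\ell-\ell+1)-\frac1z(z\ln z-z+1)=(1-\phi)\ln\ell-\ln z,
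\end{align}
where we used $p(\ell-1)=z-1$. The right-hand side is $\beta(\av{W_0}_\alpha-\Delta F_\alpha)$, as Eq.~(\ref{harm}) requires. Since $q\ge z/\ell$, the mean number of melts is at most $\phi\ell+1$. This is about $\ell^{2/3}$ in the first of the two cells above and $\ell^{1/3}$ in the second. The waiting time distinguishes the cells, and in both the root mean square error is below $1.91\,k_BT$.

\subsection{Limited computing time}

For any system the harmonic equality can be written as
\begin{equation}
\av{W_0}-\Delta A=k_BT\sum_{n\ge1}\frac{\Pr(N>n)}{n}.
\end{equation}
Every term is nonnegative, so the second law inequality follows at once. If each sample is abandoned after at most $n$ melts, the first $n$ terms can still be measured. They give an upper bound on $\Delta A$ that decreases to the exact value as $n$ grows. An abandoned run is recognisable as unfinished, which is not true of an unconverged exponential average.

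The equality does not remove the exponential cost of a strongly dissipative quench. Indeed $1/q\ge Ve^\Sigma$, so the mean of $N$ is infinite whenever that of $e^\Sigma$ is. Equation~(\ref{lower}) shows that an exponential cost is unavoidable for a guaranteed measurement of a sample from work values. Methods that use more information, such as equilibrium sampling of intermediate states \cite{RJP} or the inference of entropy production from whole trajectories \cite{MV}, are not subject to that bound. Like the nested average, our procedure must restart many times from the same sample, so it is best suited to simulations of small systems or slow quenches.

\section{Conclusions}

We have studied how the free energy of a history dependent state can be measured from the work of a quench and of its time reverse. Under conditions 1--3 we have shown the following.
\begin{itemize}
\item The nested exponential average of Williams, Searles and Evans can be replaced by the plain average of $W_0-k_BT\,h_{N-1}$. A single quench then gives an unbiased result with a universally bounded measurement variance.
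\item For $M$ quenches there is an estimate whose error distribution is known exactly and is the same for all systems.
\item The best root mean square error that can be guaranteed for the mean free energy of $M$ samples is exactly $k_BT/M$.
\item For a single sample, the number of melts is within a constant factor of the least possible on every system, in the sense of Eq.~(\ref{compare}).
\end{itemize}

These results need no enumeration of domains and no model of the work distribution. With configuration or phase point labels they also need no equilibration within domains, so they apply to a glass that is still ageing. With a constant label they apply to the free energy difference between two equilibrium states, where they give an unbiased measurement with exact error bars.

\end{document}
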